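\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\vskip.1in}
\newcommand{\step}[1]{\vskip.15in\noindent{\bf #1} }

\begin{document}

\title{Sampling Vapnik-Chervonenkis Classes \\ with the Randomness of a Single Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a random sample of $O(d/\epsilon^2)$ points in $\bits^r$ that
has expected discrepancy at most $\epsilon$ for every family of sets with
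Vapnik-Chervonenkis (VC) dimension at most $d$, and that uses only
$r + O(d \log^3(d/\epsilon))$ random bits.  The construction is explicit and
does not depend on the family.  For fixed $d$ and $\epsilon$, the number of
bits is optimal up to an additive constant among samples of bounded size.
Earlier methods use on the order of $dr$ bits, and a sampling scheme chosen
at random needs that many.  The main step is an explicit graph of degree
$(d/\epsilon)^{O(d)}$ whose edges no relation of VC dimension $d$ can
distinguish from independent pairs of vertices.  We derive corollaries for
families of functions, for low rank matrices over arbitrary fields, and for
pseudorandom generators.
\end{abstract}

\section{Introduction}

Let $\X$ be a finite set with uniform distribution $\mu$, and let $\C$ be a
non-empty family of subsets of $\X$.  A set $Z \subseteq \X$ is shattered by
$\C$ if each of its subsets has the form $C \cap Z$ with $C \in \C$.  The
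Vapnik-Chervonenkis (VC) dimension $\dim(\C)$ is the greatest size of a
shattered set.  The discrepancy of a sample $\bx = (x_1,\ldots,x_n) \in \X^n$ is
\[
\Delta(\C : \bx) \ = \ \max_{C \in \C}
\left| \frac{1}{n} \sum_{i=1}^n I_C(x_i) - \mu(C) \right| .
\]
Suppose that $\dim(\C) \leq d$ and that the points $x_i$ are drawn
independently from $\mu$.  The uniform law of Vapnik and Chervonenkis
\cite{VC71}, in the sharp form that follows from work of Dudley \cite{Dud78}
and Haussler \cite{Hau95}, states that $n = O(d/\epsilon^2)$ points give
expected discrepancy at most $\epsilon$.  Two features account for the wide
use of this result: the size of the sample does not depend on $\X$, and the
sample is drawn without knowledge of $\C$.  When $\X = \bits^r$, independent
sampling consumes $nr$ random bits.  We ask how many bits are needed if both
features are to be kept.

A {\em sampler} on $\X$ with seed length $s$ and size $n$ is a map
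$S : \bits^s \to \X^n$.  We call $S$ a {\em $(d,\epsilon)$-sampler} if, for a
uniformly distributed seed $W$,
\[
\E \, \Delta(\C : S(W)) \ \leq \ \epsilon
\quad \mbox{for every family $\C$ on $\X$ with $\dim(\C) \leq d$.}
\]
The family may be chosen with full knowledge of $S$, and the set attaining
the maximum may depend on the seed.  Throughout, logarithms are to base two
and the constants implicit in $O(\cdot)$ are absolute.  The main theorem
shows that the entire sample costs little more than one of its points.

\begin{thm}
\label{Main}
For all integers $r, d \geq 1$ and all $0 < \epsilon \leq 1/2$ there is a
$(d,\epsilon)$-sampler on $\bits^r$ with size $O(d/\epsilon^2)$ and seed length
\[
s \ \leq \ r + O\big( d \log^3 (d/\epsilon) \big) .
\]
It can be computed in time polynomial in $r$, $d$ and $1/\epsilon$.
\end{thm}

The set of points that appear under at least one seed has relative frequency
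one in every sample, and so must have measure at least $1/2$.  Thus
$s \geq r - \log n - 1$ for every $(d,\epsilon)$-sampler.  For fixed $d$ and
$\epsilon$, Theorem \ref{Main} therefore determines the seed length of
samplers of bounded size up to an additive constant.  Note that when $r$ is
large the sample is far from being even pairwise independent, which would
require $2r$ bits.

Theorem \ref{Main} is deduced from a result in which the seed is exactly one
point of $\X$.  A family $\{ \pi_u : u \in \bits^t \}$ of permutations of $\X$
will be called a {\em $(d,\epsilon)$-mixer} with label length $t$ if, for $x$
uniformly distributed on $\X$,
\[
\E \, \Delta\big( \C : (\pi_u(x))_{u \in \bits^t} \big) \ \leq \ \epsilon
\quad \mbox{whenever $\dim(\C) \leq d$.}
\]
One may regard a mixer as a directed graph of degree $2^t$ in which the
neighborhood of a random vertex is a good sample for every family of
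dimension at most $d$.

\begin{thm}
\label{Mixer}
For all integers $r, d \geq 1$ and all $0 < \epsilon \leq 1/2$ there is a
$(d,\epsilon)$-mixer on $\bits^r$ with label length $O(d \log(d/\epsilon))$.
The map $(u,x) \mapsto \pi_u(x)$ can be computed in time polynomial in $r$.
\end{thm}

We show below that the label length in Theorem \ref{Mixer} has the optimal
order when $\epsilon \leq 1/(8d)$ and $r$ is large.  Ordinary expansion does
not make a graph a mixer.  In an expander without four-cycles, the
neighborhoods themselves form a family of dimension at most two, and each of
them is a small set containing an entire sample.

Sampling with few random bits is well understood when a single set is to be
estimated; see Bellare and Rompel \cite{BR94}.  Goldreich and Wigderson
\cite{GW97} showed that $r$ bits are enough, by means of expander
neighborhoods.  For each fixed $\alpha > 0$, the sampler of Zuckerman
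\cite{Zuc97} has failure probability $\delta$ and uses
$(1+\alpha)(r + \log(1/\delta))$ bits.  A family of dimension $d$ can have on
the order of $2^{dr}$ members, so a union bound turns this into a
$(d,\epsilon)$-sampler with seed length of order $dr$.  Goodrich and Ramos
\cite{GR97} analyzed samples with bounded independence for VC classes, with
seed lengths that are again at least of this order.  Deterministic
constructions, such as that of Matou\v{s}ek \cite{Mat95}, require access to
the family $\C$.  For half-spaces and other semi-algebraic families the
factor $d$ can be avoided, because their bracketing numbers are bounded
independently of the distribution \cite{BKMS19, DGM21}.  General VC classes,
for example the lines of finite projective planes, have no such bound.  To
our knowledge it was not known whether the factor $d$ is needed in general,
although we have not seen the question posed in print in this form.

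The proof of Theorem \ref{Mixer} has two parts.  We first obtain a mixer
whose labels are a quarter as long as its points, by evaluating a random
polynomial at random locations.  The analysis replaces one coordinate at a
time, in the manner of Nisan and Zuckerman \cite{NZ96}, so that a union bound
is needed only over one-dimensional sections of $\C$.  We then show that the
zig-zag product of Reingold, Vadhan and Wigderson \cite{RVW02} preserves
mixers, and use it to halve the label length repeatedly.  The same product
was applied to a different nonlinear notion of expansion by Mendel and Naor
\cite{MN14}.  In the proof of Theorem \ref{Main}, the size of the sample is
brought down by the halving method of Matou\v{s}ek, Welzl and Wernisch
\cite{MWW93}.

The following standard facts are all that we use about VC classes.  Part (a)
is immediate from the definition, part (b) is Sauer's lemma \cite{Sau72}, and
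part (c) is due to Haussler \cite{Hau95}.

\begin{lem}
\label{Facts}
Let $\C$ be a family on $\X$ with $\dim(\C) \leq d$.
\begin{itemize}
\item[(a)] For every map $\phi : \Y \to \X$, the family
$\phi^{-1}\C = \{ \phi^{-1}(C) : C \in \C \}$ has dimension at most $d$.  In
particular, this holds for the sections of $\C$ obtained by fixing some
coordinates of a product set.
\item[(b)] $|\C| \leq (|\X| + 1)^d$.
\item[(c)] If $0 < \delta \leq 1$ and $\mu(C \triangle C') > \delta$ for all
distinct $C, C' \in \C$, then $|\C| \leq e(d+1)(2e/\delta)^d$.
\end{itemize}
\end{lem}

\subsection{Overview}

Section \ref{Lower} contains lower bounds on the seed length, both for
arbitrary samplers and for samplers chosen at random.  Section \ref{Cors}
gives corollaries of the two theorems for functions, matrices and
pseudorandom generators.  The theorems themselves are proved in Section
\ref{Proofs}.

\section{Lower Bounds on the Seed Length}
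\label{Lower}

For a sampler $S$ on $\bits^r$ and a seed $w$, let $T_w$ be the set of points
occurring in $S(w)$, and let $\mu_w$ be the empirical distribution of $S(w)$.
Both bounds in this section are obtained by building a family of small
dimension out of the sets $T_w$.

\subsection{Arbitrary Samplers}

\begin{prop}
\label{LB}
Let $S$ be a $(d,\epsilon)$-sampler on $\bits^r$ with seed length $s$ and size
$n$, where $d \geq 1$, $\epsilon \leq 1/8$ and $n \leq \epsilon 2^r$.  Then
\[
s \ \geq \ r + d \log \frac{1}{4\epsilon} - 2 \log n - 5 .
\]
\end{prop}

\pf
Set $D = 8n2^{s-r}$ and $p = 4\epsilon$.  It is enough to show that
$nDp^d > 1/4$, so suppose otherwise.  Let $Y$ be the set of points lying in
$T_w$ for more than $D$ seeds $w$.  Then $\mu(Y) \leq 1/8$.  Applying the
sampler to the family $\{Y\}$, we find that the average of $\mu_w(Y)$ over $w$
is at most $1/4$.

Form a random set $R_w$ by retaining each point of $T_w \setminus Y$ with
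probability $p$, independently over points and seeds.  Call $w$ {\em bad} if
there is a set $Z \subseteq T_w \setminus Y$ of size $d+1$, together with
distinct seeds $w_z \neq w$, $z \in Z$, such that
$Z \setminus \{z\} \subseteq R_{w_z}$ for each $z$.  There are at most
$n^{d+1}$ choices of $Z$.  There are at most $D$ choices of each $w_z$,
because $T_{w_z}$ must contain a specified point outside $Y$.  Hence $w$ is
bad with probability at most $(nDp^d)^{d+1} \leq 1/16$, and this event is
independent of $R_w$.

Let $\C$ consist of the empty set and the sets $R_w$ for which $w$ is not
bad.  If $\C$ shattered a set $Z$ of size $d+1$, the members of $\C$ with
traces $Z \setminus \{z\}$ would show that the member containing $Z$ comes
from a bad seed.  Thus $\dim(\C) \leq d$.  When $w$ is not bad,
\[
\Delta(\C : S(w)) \ \geq \ \mu_w(R_w) - n2^{-r} \ \geq \ \mu_w(R_w) - \epsilon .
\]
Averaging over $w$ and over the random choices gives
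$\epsilon \geq \frac{15}{16} \cdot \frac{3}{4} \, p - \epsilon
= \frac{29}{16} \, \epsilon$, a contradiction.
\done

For samplers of size $O(d/\epsilon^2)$, and $d$ above an absolute constant,
Proposition \ref{LB} shows that $s - r$ must be at least of order
$d \log(1/\epsilon)$.  The additive term in Theorem \ref{Main} is therefore
correct up to logarithmic factors.  A mixer is a sampler with $s = r$ and
$n = 2^t$, so for $\epsilon \leq 1/8$ its label length satisfies
\[
t \ \geq \ \min\left\{ \frac{d}{2} \log \frac{1}{4\epsilon} - \frac{5}{2}, \ \
r - \log \frac{1}{\epsilon} \right\} .
\]
This gives the optimality statement made after Theorem \ref{Mixer}.

\subsection{Random Samplers}

For a single set, nearly optimal samplers can be obtained by choosing the map
$S$ at random.  For VC classes this method loses the full factor $d$.

\begin{prop}
\label{Random}
Suppose that $n \leq 2^{r-2}$ and $s \leq d(r - 2\log n) - 3$.  If the $n2^s$
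entries of $S$ are chosen independently and uniformly from $\bits^r$, then
with probability at least $1/2$ the map $S$ is not a $(d,1/2)$-sampler.
\end{prop}

\pf
Call a seed $w$ {\em isolated} if $|T_w \cap T_{w'}| < d$ for all
$w' \neq w$.  A given seed fails to be isolated with probability at most
$2^s (n^2 2^{-r})^d \leq 1/8$.  By Markov's inequality, with probability at
least $1/2$ three quarters or more of the seeds are isolated.  Let $\C$ be
the family of sets $T_w$ with $w$ isolated.  Shattering $d+1$ points requires
two different sets with $d$ points in common, so $\dim(\C) \leq d$.  For each
isolated seed $\Delta(\C : S(w)) \geq 1 - n2^{-r} \geq 3/4$, and the expected
discrepancy is at least $9/16$.
\done

\section{Functions, Matrices and Pseudorandom Generators}
\label{Cors}

\subsection{Families of Functions}

Let $G$ be any map from $\bits^r$ to a set $\Z$, and let $P$ be the
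distribution of $G(x)$ for uniform $x$.  Let $\F$ be a family of functions
$f : \Z \to [0,1]$ such that, for each $\theta$, the level sets
$\{ f > \theta \}$ with $f \in \F$ form a family of dimension at most $d$.
This condition holds for VC major and VC subgraph families of dimension $d$.

\begin{cor}
\label{Functions}
If $(X_1,\ldots,X_n)$ is the output of the sampler in Theorem \ref{Main}, then
\[
\E \, \sup_{f \in \F} \left| \frac{1}{n} \sum_{i=1}^n f(G(X_i))
- \int f \, dP \right| \ \leq \ \epsilon .
\]
\end{cor}

\pf
As there are finitely many seeds, we may assume that $\F$ is finite.  Write
$f = \int_0^1 I(f > \theta) \, d\theta$ and move the supremum inside the
integral.  For each $\theta$, the resulting term has expectation at most
$\epsilon$ by Theorem \ref{Main} and Lemma \ref{Facts}(a).
\done

In particular, suppose that labeled examples are produced by a procedure
using $r$ random bits each.  Then empirical risk minimization over a class of
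dimension $d$ attains expected excess risk at most $2\epsilon$ from
$O(d/\epsilon^2)$ examples, generated from $r + O(d\log^3(d/\epsilon))$ bits
in all.

\subsection{Relations and Low Rank Matrices}

Define the dimension of a relation $R \subseteq \X \times \X$ to be that of
its family of rows $R_x = \{ y : (x,y) \in R \}$.  Since $R_x$ belongs to this
family for every $x$, the definition of a mixer yields the following.

\begin{cor}
\label{Relations}
Let $\{\pi_u\}$ be the mixer of Theorem \ref{Mixer} on $\X = \bits^r$, and let
$x$ and $u$ be independent and uniform.  For every relation $R$ of dimension
at most $d$,
\[
\left| \, \mathbb{P}\big( (x,\pi_u(x)) \in R \big) - \frac{|R|}{|\X|^2} \, \right|
\ \leq \ \epsilon .
\]
\end{cor}

For example, the zero entries of a matrix of rank at most $d$ form a relation
of dimension at most $d$, because $m$ shattered columns give a non-singular
diagonal submatrix of order $m$.  Let $N = 2^r$, and consider the positions
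$(x,\pi_u(x))$ of an $N \times N$ matrix, of which there are at most
$N (d/\epsilon)^{O(d)}$.  Over any field, two matrices of rank at most $d/2$
that agree in these positions agree in all but $\epsilon N^2$ of their
entries.  No incoherence or genericity assumption is needed.

\subsection{Pseudorandom Generators}

Impagliazzo, Nisan and Wigderson \cite{INW94} used expanders to fool
computations that pass few bits across each cut of their input.  With mixers
in place of expanders, their argument requires only a bound on dimension.
Say that $f : \bits^m \to \bits$ has {\em cut dimension} at most $d$ if, for
each $0 < j < m$, the sets $\{ z \in \bits^{m-j} : f(y,z) = 1 \}$ with
$y \in \bits^j$ form a family of dimension at most $d$.

\begin{cor}
\label{PRG}
Let $m \geq 2$ be a power of two and let $0 < \epsilon \leq 1/2$.  There is an
explicit map $G : \bits^s \to \bits^m$, with
$s = O(d \log m \, \log(dm/\epsilon))$, such that
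$|\E f(G(W)) - \int f \, d\mu| \leq \epsilon$ for every $f$ of cut dimension
at most $d$.
\end{cor}

\pf
Let $G_0$ be the identity on one bit, and set
$G_{i+1}(x,u) = (G_i(x), G_i(\pi_u(x)))$, where $\{\pi_u\}$ is a
$(d,\epsilon/m)$-mixer on the seeds of $G_i$.  We claim that $G_i$ has error
at most $(2^i - 1)\epsilon/m$ for every function of $2^i$ bits with cut
dimension at most $d$.  This is clear for $i = 0$.  By Corollary
\ref{Relations} and Lemma \ref{Facts}(a), replacing $\pi_u(x)$ by an
independent seed changes the expectation by at most $\epsilon/m$.  Fixing
either half of the input does not increase the cut dimension, so the two
halves may then be replaced in turn by uniform strings, at a cost of
$(2^i-1)\epsilon/m$ each.  This proves the claim, and we take
$G = G_{\log m}$.
\done

\section{Proofs of the Main Theorems}
\label{Proofs}

We will use the fact that the values of a uniformly random polynomial of
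degree less than $k$ over a finite field are uniform and $k$-wise independent
\cite{Jof74}.  The field with $2^j$ elements can be constructed
deterministically in time polynomial in $j$ \cite{Sho90}, and we identify it
with $\bits^j$.  The only probability inequality that we need is the
following familiar one.

\begin{lem}
\label{Moment}
Let $p$ be a positive even integer.  Suppose that each of $Z_1,\ldots,Z_M$ has
the form $\sum_j (Y_j - \E Y_j)$, where the $Y_j$ are $p$-wise independent,
$Y_j$ takes values in an interval of length $c_j$, and $\sum_j c_j^2 \leq V$.
Then $\E \max_i |Z_i| \leq M^{1/p} (pV)^{1/2}$.
\end{lem}

\pf
The moment $\E Z_i^p$ is the same as it would be for independent summands.
Symmetrization and Khintchine's inequality therefore give
$\E Z_i^p \leq (pV)^{p/2}$.  Finally,
$\E \max_i |Z_i| \leq (\sum_i \E Z_i^p)^{1/p}$.
\done

\subsection{Proof of Theorem \ref{Mixer}}

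\step{The polynomial sampler.}
Set $k = 36d$.  Fix integers $\ell \geq 1$ and $1 \leq a \leq 2^{7\ell}$, and
let $\FF$ be the field with $2^{8\ell}$ elements.  For $j = 1,\ldots,a$ let
$A_j$ consist of the elements of $\FF$ whose first $7\ell$ bits encode $j-1$.
These sets are disjoint, and each has $2^\ell$ elements.  The seed of the
polynomial sampler is a polynomial $P$ over $\FF$ of degree less than $a + k$,
and its output is the list of points
\[
(P(\alpha_1), \ldots, P(\alpha_a)) \in \FF^a ,
\qquad (\alpha_1,\ldots,\alpha_a) \in A_1 \times \cdots \times A_a .
\]
Thus it is a sampler on $\bits^{8a\ell}$ with seed length $8\ell(a+k)$, and
its output is indexed by $\bits^{a\ell}$.

\begin{lem}
\label{Poly}
The polynomial sampler is a $(d, \, 6a\sqrt{d} \, 2^{-\ell/4})$-sampler.
\end{lem}

\pf
Let $\C$ be a family on $\FF^a$ with $\dim(\C) \leq d$.  Let
$\alpha_i \in A_i$ and $U_i \in \FF$ be uniform, and independent of one
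another and of $P$.  Given $P$, let $m_j$ be the distribution of
\[
(P(\alpha_1),\ldots,P(\alpha_j), U_{j+1},\ldots,U_a) .
\]
Then $m_0 = \mu$, while $m_a$ is the empirical distribution of the sample.  It
is enough to show that, for $1 \leq j \leq a$,
\begin{equation}
\label{hybrid}
\E \max_{C \in \C} |m_j(C) - m_{j-1}(C)| \ \leq \ 6\sqrt{d} \, 2^{-\ell/4} .
\end{equation}

Write $z = (P(\alpha_1),\ldots,P(\alpha_{j-1}), U_{j+1},\ldots,U_a)$, and let
$C_z \subseteq \FF$ be the section of $C$ in coordinate $j$ when the remaining
coordinates equal $z$.  Moving the maximum inside the average over $z$, we
bound the left side of (\ref{hybrid}) by
\begin{equation}
\label{section}
\E \max_{C \in \C} \Big| \, 2^{-\ell} \sum_{\alpha \in A_j} I_{C_z}(P(\alpha))
- \frac{|C_z|}{|\FF|} \, \Big| ,
\end{equation}
where the expectation is now over all of the variables.  Condition on
$\alpha_1,\ldots,\alpha_{j-1}$ and on $z$.  The family $\{ C_z : C \in \C \}$
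is then fixed, and by Lemma \ref{Facts} it has at most
$(2^{8\ell}+1)^d \leq 2^{9\ell d}$ members.  The conditioning specifies $P$ at
$j - 1 < a$ points, all outside $A_j$.  Consequently the values $P(\alpha)$,
$\alpha \in A_j$, remain uniform and $k$-wise independent.  Lemma \ref{Moment}
with $p = k$ bounds (\ref{section}) by
\[
2^{9\ell d/k} \, (k 2^{-\ell})^{1/2} \ = \ 6 \sqrt{d} \, 2^{-\ell/4} ,
\]
as required.
\done

\step{A mixer with short labels.}
Take $a = 8k = 288d$ in the polynomial sampler, assuming that
$288d \leq 2^{7\ell}$, and let $b = 8a\ell = 2304 \, d\ell$.  For
$x \in \FF^a$ and $c \in \FF^k$, let $P_{x,c}$ be the polynomial whose $a$
lowest coefficients are given by $x$ and whose $k$ highest coefficients are
given by $c$.  For each label $v = (\alpha_1,\ldots,\alpha_a,c)$ define
\[
\sigma_v(x) \ = \ (P_{x,c}(\alpha_1),\ldots,P_{x,c}(\alpha_a)) .
\]
The points $\alpha_i$ are distinct, so $\sigma_v$ is an affine map with an
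invertible Vandermonde matrix, and hence a permutation of $\FF^a = \bits^b$.
A label has $a\ell + 8k\ell = b/4$ bits.  The empirical distribution of
$(\sigma_v(x))_v$ is the average over $c$ of the empirical distributions
produced by the seeds $P_{x,c}$.  It follows from Lemma \ref{Poly} and the
triangle inequality that
\begin{equation}
\label{small}
\{\sigma_v\} \mbox{ is a $(d, \, 1728 \, d^{3/2} 2^{-\ell/4})$-mixer on
$\bits^b$ with label length $b/4$.}
\end{equation}

\step{The zig-zag product.}
The next lemma stores the label of one mixer in additional coordinates of the
point, and uses a second mixer to refresh those coordinates.

\begin{lem}
\label{Zigzag}
Let $\Y = \bits^b$.  Suppose that $\{ \pi_u : u \in \Y \}$ is a
$(d,\delta)$-mixer on $\X$, and that $\{ \sigma_v : v \in \bits^t \}$ is a
$(d,\eta)$-mixer on $\Y$.  Then the maps
\[
\tau_{v,w}(x,y) \ = \ \big( \pi_{\sigma_v(y)}(x), \ \sigma_w(\sigma_v(y)) \big),
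\qquad v, w \in \bits^t ,
\]
form a $(d, \delta + 2\eta)$-mixer on $\X \times \Y$ with label length $2t$.
\end{lem}

\pf
Each $\tau_{v,w}$ is a composition of three permutations of $\X \times \Y$.
Fix a family $\C$ on $\X \times \Y$ of dimension at most $d$, and for a signed
measure $m$ write $\|m\| = \max_{C \in \C} |m(C)|$.  Let $V, W \in \bits^t$ and
$U, U' \in \Y$ be independent and uniform.  For each $(x,y)$, let $m_3$, $m_2$
and $m_1$ be the respective distributions of
\[
\tau_{V,W}(x,y), \qquad (\pi_U(x), \sigma_W(U)), \qquad (\pi_U(x), U') ,
\]
and let $m_0$ be the uniform distribution on $\X \times \Y$.  We bound the
averages of the three successive differences over uniform $(x,y)$.  By Lemma
\ref{Facts}(a), each of the families appearing below has dimension at most
$d$.

For fixed $x$ and $w$, let $\phi_{x,w}(u) = (\pi_u(x), \sigma_w(u))$.  Then
\[
\| m_3 - m_2 \| \ \leq \
\E_W \, \Delta\big( \phi_{x,W}^{-1} \C : (\sigma_v(y))_v \big) .
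\]
The family on the right does not depend on $y$, so the average over $y$ is at
most $\eta$.

Next, for $z \in \X$ let $\C_z$ be the family of sections
$\{ u : (z,u) \in C \}$, $C \in \C$.  Conditioning on $U$ gives
\[
\| m_2 - m_1 \| \ \leq \
\E_U \, \Delta\big( \C_{\pi_U(x)} : (\sigma_w(U))_w \big) .
\]
Every $\pi_u$ is a permutation, so when $x$ is uniform the point $\pi_U(x)$ is
independent of $U$.  Given $\pi_U(x)$, the family on the right is fixed and
$U$ is uniform.  The average of this term is therefore at most $\eta$.

Finally, for $u \in \Y$ let $\C^{u}$ be the family of sections
$\{ z : (z,u) \in C \}$, $C \in \C$.  Then
\[
\| m_1 - m_0 \| \ \leq \ \E_{U'} \, \Delta\big( \C^{U'} : (\pi_u(x))_u \big) ,
\]
and the average over $x$ is at most $\delta$.  Adding the three bounds
completes the proof.
\done

\step{Choice of parameters.}
Let $\ell$ be the least positive integer such that
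$1728 \, d^{3/2} 2^{-\ell/4} \leq \epsilon/16$, and set $B = 2304 \, d\ell$.
Then $\ell \geq 4$, $288d \leq 2^{7\ell}$, and $B = O(d \log(d/\epsilon))$.
For $i \geq 0$, applying (\ref{small}) with $2^i \ell$ in place of $\ell$
gives a $(d,\eta_i)$-mixer $\Sigma_i$ on strings of length $2^i B$, with label
length $2^{i-2}B$ and
\[
\eta_i \ \leq \ \frac{\epsilon}{16} \, 2^{-(2^i - 1)\ell/4}
\ \leq \ \frac{\epsilon}{16} \, 2^{-i} .
\]
The translations $x \mapsto x + u$ form a mixer with error zero whose labels
are as long as its points.  This proves the theorem when $r \leq B$, and we
assume from now on that $r > B$.  Note that the labels of any mixer can be
lengthened by appending bits that are ignored.

\step{First stage.}
Let $I \geq 0$ be the largest integer such that $(2^{I+1} - 1)B \leq r$, and
let $r' = r - (2^{I+1}-1)B$, so that $0 \leq r' < 2^{I+1}B$.  If
$r' \leq 2^I B$, begin with the translations of $\bits^{r'}$.  Otherwise, take
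the translations of $\bits^{r' - 2^I B}$ with their labels lengthened to
$2^I B$ bits, and combine them with $\Sigma_I$ as in Lemma \ref{Zigzag}.  In
either case, after lengthening labels we have a $(d, 2\eta_I)$-mixer on
$\bits^{r'}$ with label length $2^I B$.

\step{Subsequent stages.}
For $i = I, I-1, \ldots, 0$ in turn, the current mixer has label length
$2^i B$, and we combine it with $\Sigma_i$ as in Lemma \ref{Zigzag}.  This
lengthens the points by $2^i B$ bits, reduces the label length to $2^{i-1}B$,
and increases the error by at most $2\eta_i$.  At the end the points have $r$
bits, the labels have $B/2$ bits, and the error is at most
\[
2\eta_I + 2\sum_{i=0}^I \eta_i \ \leq \ \frac{3\epsilon}{8} .
\]
Each product evaluates the preceding mixer once and $\Sigma_i$ twice.  One
evaluation of the final mixer therefore consists of a translation and
$O(\log r)$ evaluations of maps $\sigma_v$ on strings of length at most $r$.
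This proves Theorem \ref{Mixer}.

\subsection{Proof of Theorem \ref{Main}}

Suppose that $S_1$ is a $(d,\epsilon_1)$-sampler on $\X$ whose output is
indexed by a set $\Y$, and that $S_2$ is a $(d,\epsilon_2)$-sampler on $\Y$.
Their {\em composition} draws independent seeds $w_1, w_2$ and returns the
entries of $S_1(w_1)$ at the indices listed by $S_2(w_2)$.  It is a
$(d,\epsilon_1 + \epsilon_2)$-sampler on $\X$, as one sees by fixing $w_1$ and
applying Lemma \ref{Facts}(a) to the map $y \mapsto S_1(w_1)_y$.  We begin
with a mixer, and reduce the size of its output by repeated composition.

\step{Reduction to polynomial size.}
By Theorem \ref{Mixer} there is a $(d,\epsilon/3)$-mixer on $\bits^r$ with
label length at most $Kd \log(3d/\epsilon)$, where $K \geq 2$ is an absolute
constant.  Let $J$ be the least integer with $8^J \geq Kd$, and let $\ell$ now
be the least integer such that
\[
\ell \geq \log(3d/\epsilon)
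\quad \mbox{and} \quad
6 \cdot 8^J \sqrt{d} \, 2^{-\ell/4} \leq \epsilon/3 .
\]
Then $\ell = O(\log(d/\epsilon))$ and $8^J \leq 2^{\ell}$.  After lengthening
its labels, we may regard the mixer as a sampler with seed length $r$ whose
output is indexed by $\bits^{8^J \ell}$.

For $j = J, J-1, \ldots, 1$ in turn, compose with the polynomial sampler
having parameters $\ell$ and $a = 8^{j-1}$.  This replaces the index set
$\bits^{8^j \ell}$ by $\bits^{8^{j-1}\ell}$.  By Lemma \ref{Poly} and the
choice of $\ell$, the errors introduced sum to at most $\epsilon/3$.  The
additional seed length is
\[
\sum_{j=1}^J 8\ell \, (8^{j-1} + 36d) \ = \ O(d\ell^2) ,
\]
and the output is now indexed by $\bits^\ell$.

\step{Reduction to size $O(d/\epsilon^2)$.}
The remaining steps each discard half of the sample.

\begin{lem}
\label{Halving}
There is an absolute constant $K_1$ such that, for every $j \geq 1$, there is
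a $(d, K_1 \sqrt{d/2^j})$-sampler on $\bits^j$ with seed length $O(dj^2)$
whose output is indexed by $\bits^{j-1}$.
\end{lem}

\pf
Let $M = 2^j$.  For $y \in \bits^{j-1}$ let $\beta(y)$ be the first bit of
$Q((y,0))$, where $Q$ is a uniformly random polynomial of degree less than
$2d(j+1)$ over the field with $M$ elements.  These bits are uniform and
$2d(j+1)$-wise independent, and $Q$ is specified by $O(dj^2)$ bits.  The
sample consists of the points $(y,\beta(y))$.

Fix $\C$ with $\dim(\C) \leq d$.  For $C \in \C$ define
\[
v_C(y) = I_C(y,0) - I_C(y,1)
\quad \mbox{and} \quad
Z(C) = \sum_y (-1)^{\beta(y)} v_C(y) .
\]
The discrepancy of the sample equals $M^{-1} \max_C |Z(C)|$, and
$\sum_y (v_C(y) - v_{C'}(y))^2 \leq 2M \mu(C \triangle C')$.

For $0 \leq i \leq j$ let $\N_i$ be a maximal subfamily of $\C$ whose distinct
members satisfy $\mu(C \triangle C') > 4^{-i}$.  Then $\N_0$ consists of a
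single set $C_0$, and $\N_j = \C$.  For $i \geq 1$ and $C \in \N_i$, choose
$C^- \in \N_{i-1}$ with $\mu(C \triangle C^-) \leq 4^{1-i}$.  Following these
choices back to $C_0$ shows that
\[
\max_{C \in \C} |Z(C)| \ \leq \ |Z(C_0)| +
\sum_{i=1}^j \max_{C \in \N_i} |Z(C) - Z(C^-)| .
\]
Pairwise independence gives $\E |Z(C_0)| \leq \sqrt{M}$.  Let $p_i$ be the
least positive even integer with $p_i \geq \log |\N_i|$.  Lemma
\ref{Facts}(b) gives $p_i \leq d(j+1) + 2 \leq 2d(j+1)$, so Lemma \ref{Moment}
applies with $p = p_i$ and $V = 32 \cdot 4^{-i} M$.  Moreover, Lemma
\ref{Facts}(c) gives $p_i = O(di)$.  Therefore
\[
\E \max_{C \in \C} |Z(C)| \ \leq \ \sqrt{M} +
\sum_{i=1}^j 2 \, (32 \, p_i 4^{-i} M)^{1/2} \ = \ O(\sqrt{dM}) ,
\]
and the lemma follows on dividing by $M$.
\done

Let $j_0$ be the least positive integer such that
$3K_1 \sqrt{d/2^{j_0}} \leq \epsilon/3$.  Compose with the samplers of Lemma
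\ref{Halving} for $j = \ell, \ell - 1, \ldots, j_0 + 1$ in turn, doing nothing
if $\ell \leq j_0$.  Their errors form a geometric series with sum at most
$\epsilon/3$, and their seeds have total length $O(d\ell^3)$.

The resulting sampler has error at most $\epsilon$, size at most
$2^{j_0} = O(d/\epsilon^2)$, and seed length $r + O(d\ell^3)$.  Each of its
points is computed by passing an index back through $O(\ell)$ samplers and
then evaluating the mixer once.  This proves Theorem \ref{Main}.

\vskip.2in

\noindent
{\bf Remark:}
Two logarithmic gaps remain, and neither involves $r$.  For a small fixed
$\epsilon$, the optimal label length of a mixer lies between constant
multiples of $d$ and $d \log d$.  For samplers of size $O(d/\epsilon^2)$ and
large $d$, the optimal value of $s - r$ lies between constant multiples of
$d \log(1/\epsilon)$ and $d \log^3(d/\epsilon)$.  If a sample of size
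polynomial in $d/\epsilon$ is acceptable, the halving steps can be omitted and
the upper bound improves to $O(d \log^2(d/\epsilon))$.

\end{document}
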